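\documentclass[pre,aps]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem{property}{Property}
\newtheorem*{lemma}{Lemma}
\DeclareMathOperator{\atanh}{atanh}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Inverse Ising problem on random graphs at all temperatures:\\ states, neighbourhoods and algorithm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a diluted spin glass in a uniform field can be reconstructed in polynomial time from its magnetizations and pair correlations alone, at every temperature. The interaction graph is an unknown Erd\H{o}s--R\'enyi graph of arbitrary mean degree, and the couplings are continuous and of both signs. For any $\epsilon>0$, an algorithm running in $O(N^3)$ operations returns, on average for a fraction $1-\epsilon$ of the $N$ spins, the exact set of neighbours and the couplings to within $\epsilon$. Neither decay of correlations nor replica symmetry is assumed. The method rests on an identity which gives nonlinear averages over the states of the system in terms of pair correlations. All statements are proved.
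\end{abstract}
\maketitle

\section{Introduction}

An Ising model assigns magnetizations and pair correlations to a set of fields and couplings. The inverse problem is to go back from the former to the latter. It has a unique solution, since these observables are sufficient statistics. The difficulty is to compute this solution when the number $N$ of spins is large and the graph of interactions is unknown.

Cocco and Monasson \cite{cm} proposed an adaptive cluster expansion for this task. They argued that the inverse problem can remain easy when correlations are long-ranged, and supported this view with numerical tests. Their last tests were made on Erd\H{o}s--R\'enyi graphs with random couplings, up to the spin-glass phase. No guarantee was given, and none can be expected for all sparse graphs: the problem was later shown to be intractable in the worst case \cite{mon15,bgs}.

On a random graph the obstacle is the presence of many states. The Bethe equations hold within each state, but they are nonlinear, and the data are averages over states whose weights and magnetizations are unknown. After comparing the known mean-field inversions, Ricci-Tersenghi \cite{frt} left it as an open problem to treat a frustrated model in a field, at low temperature, from the correlation matrix only.

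The purpose of this paper is to solve that problem on Erd\H{o}s--R\'enyi graphs, in the limit of large $N$. The solution has three ingredients.
\begin{itemize}
\item The magnetization of a spin in the current state is close to a macroscopic linear combination of all the spins. Its coefficients can be read from the correlation matrix.
\item For every such combination $Y$, the graph contains a spin which follows the sign of $Y$. Hence $\av{|Y|}\simeq\max_k\av{Ys_k}$. The right-hand side involves only the data, and the left-hand side gives access to nonlinear averages over the states.
\item The cavity equation for a spin holds for its true set of neighbours. For generic couplings it fails for every candidate set which misses a neighbour. This identifies the graph, even if distant spins are strongly correlated.
\end{itemize}

The article is organized as follows. Section~\ref{sec:form} defines the model, reviews earlier methods and states the result. The three ingredients are presented in Sections~\ref{sec:states}, \ref{sec:avg} and~\ref{sec:sel}. Section~\ref{sec:algo} gives the algorithm and the proof of its guarantee. Limitations are discussed in Section~\ref{sec:concl}. The longer proofs are in the appendices.

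\section{The inverse problem on random graphs: formulation and issues}
\label{sec:form}

\subsection{Model and data}

We consider spins $s_i=\pm1$, $i=1,\ldots,N$. Each pair is a bond with probability $d/N$, independently of the others, and $\partial i$ is the set of neighbours of $i$. The bonds carry independent couplings $J_{ij}$ with a common law. We assume that this law has a density, and that its support lies in $[-J_m,J_m]$ and contains a neighbourhood of zero. The Gibbs measure is proportional to $e^{-E}$, with
\begin{equation}
E({\bf s})=-\sum_{{\rm bonds}\ ij}J_{ij}\,(s_i+\lambda)(s_j+\lambda)-h\sum_i s_i\ .
\end{equation}
Two cases are treated together:
\begin{itemize}
\item $\lambda=0$ and $h\neq0$. This is the Viana--Bray spin glass \cite{vb} in a uniform field, which may be arbitrarily weak.
\item $\lambda=1$ and any $h$. This is the model of $0,1$ variables $(1+s_i)/2$ with couplings $4J_{ij}$ and uniform field $2h$. The first random-graph test of \cite{cm} is of this type, except that the number of bonds is fixed there.
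\end{itemize}
The temperature is absorbed in $h$ and in the law of the couplings. We call $d$, $\lambda$, $h$ and this law the \emph{ensemble}. It is fixed and known, and all constants may depend on it. No upper bound is imposed on $d>0$ or on $J_m$.

Gibbs averages are denoted by $\av{\cdot}$, and $\|X\|=\av{|X|^2}^{1/2}$. The symbols $\E$ and $\Prob$ refer to all other randomness. Given all the other spins, the mean of $s_k$ is $\tanh H_k$, where
\begin{equation}
H_k=h+\sum_{j\in\partial k}J_{kj}(s_j+\lambda)
\end{equation}
is the local field. The data are
\begin{equation}
m_i=\av{s_i}\ ,\qquad G_{ij}=\av{s_is_j}\ ,\qquad C_{ij}=G_{ij}-m_im_j\ .
\end{equation}

\subsection{Methods}

Earlier approaches differ in the data they use.
\begin{itemize}
\item \emph{Full configurations.} Sparse models can be learned efficiently at any temperature \cite{bresler,vmlc,km}. Jayakumar \emph{et al.}\ \cite{jay} showed that it is enough to know the correlations up to an order which grows linearly with $\max_i\sum_j|J_{ij}|$ and logarithmically with the inverse accuracy. They ask how low this order can be.
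\item \emph{Configurations sorted into states.} Mean-field and Bethe inversions can be applied to each state separately \cite{brzz,nb,drt}. These methods are heuristic. They need either samples from separate states or the configurations themselves, in order to cluster them.
\item \emph{Pair correlations only.} Thresholding recovers the graph at high temperature \cite{bm}. Convex optimization succeeds when partition functions can be approximated efficiently \cite{sv}. In the worst case, high-precision inversion in polynomial time is impossible unless RP${}={}$NP, even on a known graph \cite{mon15,bgs}. The cluster expansion \cite{cm} and the Bethe inversion \cite{frt} belong to this class.
\end{itemize}
To our knowledge, no polynomial-time method using only pair correlations has been proved to reconstruct a frustrated sparse random graph at low temperature.

\subsection{Statement of the result}

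\begin{theorem}
Fix an ensemble and $\epsilon>0$. There is an algorithm with the following properties. Its input is $(m_i,G_{ij})$, either exact or averaged over $B\ge N^3$ independent configurations. It performs $O(N^3)$ arithmetic operations, and returns for each spin a set $\hat A_i$ and couplings $\hat J_{ij}$, $j\in\hat A_i$. For all large $N$ and a uniformly random spin $i$,
\begin{equation}
\Prob\Big(\hat A_i=\partial i\ \text{ and }\ |\hat J_{ij}-J_{ij}|\le\epsilon\ \text{ for all }j\in\partial i\Big)\ge1-\epsilon\ .
\end{equation}
\end{theorem}

By Markov's inequality, with probability at least $1-\sqrt\epsilon$ all but $\sqrt\epsilon\,N$ neighbourhoods are reconstructed in this sense. The statement covers every temperature, including the region where replica symmetry is expected to be broken \cite{mp}. For these ensembles, correlations of order two thus replace the temperature-dependent order of \cite{jay}.

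\section{Decomposition into states}
\label{sec:states}

\subsection{Case of two spins}

For real $K$ and $x,y\in(-1,1)$, there is a unique pair $(a,b)$ such that the law proportional to $\exp(Kss'+as+bs')$ has means $x$ and $y$. We define
\begin{equation}
\gamma(K;x,y)=\text{mean of }ss'\ ,\qquad u(K;x,y)=\lambda K+\atanh(\tanh K\tanh b)\ .
\end{equation}
Both functions are real-analytic, by the inverse function theorem. We have $\gamma(0;x,y)=xy$ and $u(0;x,y)=0$. The derivative $\partial_K\gamma$ is the variance of $ss'$ left after linear regression on $s$ and $s'$, and is strictly positive.

Consider now a star, with centre $i$ and leaves $a$, in which the leaves are subject to arbitrary fields. Let $x_i,x_a$ be the magnetizations. Summing over the leaves gives the Bethe relations
\begin{equation}
\text{mean of }s_is_a=\gamma(J_{ia};x_i,x_a)\ ,\qquad \atanh x_i=h+\sum_a u(J_{ia};x_i,x_a)\ .
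\label{star}
\end{equation}

\subsection{Pinning and the Bethe relations}

We define states by conditioning on a few spins. Let $R$ be an integer and $r$ be uniform in $\{R,\ldots,2R-1\}$. Let $U$ consist of $r$ independent uniform sites, called \emph{pinned}. A state is a configuration of the pinned spins, and the magnetization of $s_i$ in the current state is the random variable
\begin{equation}
x_i=\av{s_i\,|\,s_U}\ .
\end{equation}
The set $U$ appears only in the proofs. The algorithm has no access to the states.

\begin{property}[Pinning lemma \cite{mon08,rt}]\label{p:pin}
Let $\nu$ be any law on a finite set of spins, and let $a_1,\ldots,a_k$ be independent uniform sites. Let $\omega$ be the total variation distance between the law of $(s_{a_1},\ldots,s_{a_k})$ given $s_U$ and the product of its marginals. Then $\E\av{\omega}_\nu\le k/\sqrt R$.
\end{property}

Call a site \emph{$D$-regular} if it is not pinned and has degree at most $D$. For such a site,
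\begin{equation}
|x_i|\le x_D:=\tanh(|h|+2DJ_m)\ .
\end{equation}
Let $i\ne j$ be $D$-regular. In each state, $(s_i,s_j)$ has a two-spin law. Its coupling is at most $DJ_m$ in absolute value, because $H_i$ ranges over an interval of length at most $2DJ_m$. Since $\gamma$ increases with $K$, the equation
\begin{equation}
\av{\gamma(J^*_{ij};x_i,x_j)}=G_{ij}
\label{jstar}
\end{equation}
has a unique solution $J^*_{ij}$, and $|J^*_{ij}|\le DJ_m$. For a set $A$ of such sites $j$, we define the \emph{defect} of the cavity equation,
\begin{equation}
\Phi_i(A)=\av{\atanh x_i}-h-\sum_{j\in A}\av{u(J^*_{ij};x_i,x_j)}\ .
\label{defect}
\end{equation}
Let ${\cal R}_D$ be the event that $i$ and all its neighbours are $D$-regular.

\begin{property}\label{p:bethe}
There is a constant $c_D$ such that, as $N\to\infty$ at fixed $R$,
\begin{equation}
\E\Big[{\bf 1}_{{\cal R}_D}\Big(|\Phi_i(\partial i)|+\sum_{a\in\partial i}|J^*_{ia}-J_{ia}|\Big)\Big]\le\frac{c_D}{\sqrt R}+o(1)\ .
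\end{equation}
\end{property}

This is a form of the Bethe-state decomposition of Coja-Oghlan and Perkins \cite{cop}. Both properties are derived in Appendix~\ref{app:pin}. Equation (\ref{jstar}) would give the couplings if the joint law of $(x_i,x_j)$ were known. Our next task is to extract this law from the data.

\subsection{Linear estimates of the magnetizations}

The leading eigenvectors of the correlation matrix carry information about the states, as in the inference of Hopfield patterns \cite{cms}. We use them through the positive operator
\begin{equation}
{\cal T}X=\frac1N\sum_k\av{Xs_k}\,s_k\ ,
\end{equation}
which acts on functions of the spins. For $\eta>0$ we set
\begin{equation}
Y_i={\cal T}({\cal T}+\eta)^{-1}s_i=\frac1N\sum_kf^{(i)}_k s_k\ ,\qquad f^{(i)}_k=\av{s_k\,({\cal T}+\eta)^{-1}s_i}\ .
\label{defY}
\end{equation}
By the Cauchy--Schwarz inequality, $|f^{(i)}_k|\le1/\eta$, so that $|Y_i|\le1/\eta$. On linear combinations of spins, ${\cal T}$ acts through the matrix $G/N$. Therefore
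\begin{equation}
\av{Y_is_k}=M_{ik}\ ,\qquad M=G\,(G+\eta N\,{\rm Id})^{-1}G\ .
\label{defM}
\end{equation}

No single value of $\eta$ is suited to every measure, and we choose it at random from a finite list. Given $\zeta\in(0,1)$ and an integer $R_1$, define
\begin{equation}
\eta_t=\zeta^2\,4^{-R_t}\ ,\qquad R_{t+1}=\big\lceil16\,(\eta_t\zeta)^{-4}\big\rceil\ ,\qquad t=1,\ldots,T=\lceil1/\zeta\rceil\ .
\label{ladder}
\end{equation}

\begin{property}\label{p:filter}
Let $t$ be uniform in $\{1,\ldots,T\}$. Define $Y_i$ with $\eta=\eta_t$, and $x_i$ with $R=R_t$. Then, for any law of the spins,
\begin{equation}
\E\,\frac1N\sum_i\|Y_i-x_i\|^2\le4\zeta\ .
\end{equation}
\end{property}

The proof, in Appendix~\ref{app:filter}, is an energy-increment argument of the kind used for strong regularity lemmas \cite{afks}.

\section{Averages over the states from pair correlations}
\label{sec:avg}

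\subsection{Macroscopic observables are local fields}

For $f\in\mathbb R^N$, let
\begin{equation}
Z_f=\frac1N\sum_jf_j\,(s_j+\lambda)\ .
\end{equation}
Suppose a spin has $n$ random neighbours $b$, with weak couplings close to $f_b/n$. For large $n$, its local field is close to $h+Z_f$. Such spins should occur in a Poisson random graph. However, the relevant vectors $f$ depend on the Gibbs measure, and hence on the graph. We therefore need a statement which holds for all $f$ at once.

\begin{property}\label{p:hub}
Fix $F,\alpha_0>0$. With probability $1-O(1/N)$, for every $f\in[-F,F]^N$ there is a site $k$ such that $\|H_k-h-Z_f\|\le\alpha_0$.
\end{property}

The proof is in Appendix~\ref{app:hub}. If some $f$ were not represented, a new spin representing it could be added with a probability bounded away from zero. This spin would be an outlier, and only a bounded number of spins can be outliers.

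\subsection{Mean absolute value of an observable}

\begin{property}\label{p:max}
Fix $F,\alpha>0$. With probability tending to one, every observable $Y=y_0+N^{-1}\sum_jf_js_j$ with $|y_0|,|f_j|\le F$ satisfies
\begin{equation}
\av{|Y|}-\alpha\ \le\ \max_k\av{Ys_k}\ \le\ \av{|Y|}\ .
\label{maxformula}
\end{equation}
\end{property}

\begin{proof}
The upper bound follows from $|s_k|=1$.

For the lower bound, let $I$ be the set of isolated sites. With probability tending to one, $|I|\ge Ne^{-d}/2$. The spins of $I$ are independent with mean $\tanh h$, and $\lambda+\tanh h\neq0$ in both cases of the model. Hence the bounded vector
\[
g=\frac{N\,{\bf 1}_I}{|I|\,(\lambda+\tanh h)}
\]
satisfies $\|Z_g-1\|=O(N^{-1/2})$.

Let $\Lambda=4/\alpha$. The observable $\Lambda Y-h$ equals $Z_{\Lambda f}$ plus a bounded constant. It is thus within $O(N^{-1/2})$ of some $Z_{f'}$, where the bound on $f'$ depends only on $F$ and $\alpha$. Property~\ref{p:hub}, with $\alpha_0=\alpha/(8F)$, gives a site $k$ with $\|H_k-\Lambda Y\|\le\alpha_0+o(1)$.

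Now $|Y|\le2F$, and $Y$ depends on $s_k$ only through a term of size at most $F/N$. Averaging first over $s_k$, we get
\[
\av{Ys_k}=\av{Y\tanh H_k}+O(F/N)\ge\av{Y\tanh\Lambda Y}-2F\alpha_0-o(1)\ .
\]
Finally, $y\tanh\Lambda y\ge|y|-1/\Lambda$ for all real $y$. The total loss is at most $\alpha/2+o(1)$.
\end{proof}

\subsection{Arbitrary functions of two magnetizations}

Mean absolute values of affine forms determine a probability law; this is the principle of the lift zonoid \cite{kmos}. We use it as follows. Let $\varphi$ be a continuous function on $\mathbb R^2$. There is a finite sum such that
\begin{equation}
\Big|\varphi(x,y)-\sum_qw_q\,|a_qx+b_qy+c_q|\Big|\le\zeta\qquad\text{for }|x|,|y|\le1/\eta\ .
\label{ridge}
\end{equation}
Indeed, $\varphi$ can be approximated on this square by a trigonometric polynomial. Each term of the polynomial is a function of one linear form, and can be approximated by a piecewise linear function of that form. Piecewise linear functions are sums of the required type.

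The coefficients in (\ref{ridge}) do not depend on $N$ or on the data. We define
\begin{equation}
[\varphi]_{ij}=\sum_qw_q\,\max_k\big(a_qM_{ik}+b_qM_{jk}+c_qm_k\big)\ .
\label{bracket}
\end{equation}
Apply Property~\ref{p:max} to $a_qY_i+b_qY_j+c_q$, with $\alpha=\zeta/(1+\sum_q|w_q|)$. With probability tending to one,
\begin{equation}
\big|\,[\varphi]_{ij}-\av{\varphi(Y_i,Y_j)}\,\big|\le2\zeta\qquad\text{for all }i,j\ .
\label{bracketok}
\end{equation}
Together with Property~\ref{p:filter}, this allows us to evaluate (\ref{jstar}) and (\ref{defect}) from the data.

\section{Selection of the neighbours}
\label{sec:sel}

The effective coupling $J^*_{ij}$ need not vanish when $i$ and $j$ are not neighbours, and we have no bound on it at large distances. We therefore proceed in two steps. We first draw up a short list of candidates, and then test its subsets.

In this Section, $i$ and its neighbours have degree at most $D$. The couplings on the bonds which touch a neighbour of $i$ are called \emph{local}. There are at most $D^2$ of them. We condition on the graph and on all the other couplings.

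\subsection{List of candidates}

Let
\begin{equation}
Q=({\rm Id}+C)^{-1}\ .
\end{equation}
Up to a sign, the off-diagonal entries of $Q$ are regularized mean-field couplings. As $C$ is positive semi-definite, each row of $Q$ has Euclidean norm at most one. Hence each row has few large entries, however long-ranged the correlations are.

Let ${\cal L}_i$ be the set of sites $j\neq i$ such that $|Q_{ij}|\ge\theta/2$ for \emph{some} value of the local couplings in $[-J_m,J_m]$. This set does not depend on their actual values.

\begin{property}\label{p:list}
The size of ${\cal L}_i$ is bounded in terms of $D$ and $\theta$. The conditional probability that $|Q_{ia}|<2\theta$ for some $a\in\partial i$ is at most $\psi_D(\theta)$, where $\psi_D(\theta)\to0$ as $\theta\to0$.
\end{property}

\subsection{The cavity equation as a test}

\begin{property}\label{p:test}
Fix $D\le D'$ and $\theta$. Condition also on $U$, and assume ${\cal R}_D$. Consider the sets $A\subset{\cal L}_i$ of at most $D$ sites, all $D'$-regular, which do not contain $\partial i$. The conditional probability that one of them has $|\Phi_i(A)|\le2\delta$ is at most $\psi'(\delta)$, where $\psi'(\delta)\to0$ as $\delta\to0$. The function $\psi'$ depends on $D,D',\theta$, but not on $N$ or $U$.
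\end{property}

The two properties have the same origin. For $a\in\partial i$, set $J_{ia}=J_m$ and all the other local couplings to zero. We call this the \emph{dimer point}, since $\{i,a\}$ is then decoupled from the rest of the system. At this point:
\begin{itemize}
\item $Q_{ia}$ is an entry of the inverse of a fixed $2\times2$ matrix. It is a non-zero constant, because $C_{ia}\ne0$.
\item If $a\notin A$, then $x_i$ is constant and $s_i$ is independent of every $s_j$, $j\in A$. Thus $J^*_{ij}=0$, and
\begin{equation}
\Phi_i(A)=\lambda J_m+\atanh\big(\tanh J_m\,\tanh(h+\lambda J_m)\big)\neq0\ .
\label{dimer}
\end{equation}
For $\lambda=0$ this uses $h\neq0$. For $\lambda=1$, the second term is smaller than $J_m$ in absolute value.
\end{itemize}
Both quantities are analytic in the local couplings, with bounds which do not depend on $N$. Being non-zero at one point, they are rarely small. The details are given in Appendix~\ref{app:ana}.

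\section{Algorithm}
\label{sec:algo}

\subsection{Procedure}

The parameters are $D,\theta,D',\delta,R_1$ and $\zeta$. Let $\bar x$ be the point of $[-x_{D'},x_{D'}]$ closest to $x$. For $K$ in a grid of mesh at most $\zeta$ covering $[-D'J_m,D'J_m]$, define
\begin{equation}
\varphi_0(x,y)=\atanh\bar x\ ,\qquad\gamma_K(x,y)=\gamma(K;\bar x,\bar y)\ ,\qquad u_K(x,y)=u(K;\bar x,\bar y)\ .
\end{equation}
An expansion (\ref{ridge}) is fixed in advance for each of these functions and each $\eta_t$. The algorithm is:
\begin{enumerate}
\item[{\bf A1.}] Candidates: compute $Q$, and the lists ${\cal N}_i=\{j\ne i:|Q_{ij}|\ge\theta\}$.
\item[{\bf A2.}] Filter: draw $t$ uniformly in $\{1,\ldots,T\}$, and compute $M$ from (\ref{defM}) with $\eta=\eta_t$.
\item[{\bf A3.}] Couplings: for $j\in{\cal N}_i$, let $\hat J_{ij}$ be a grid value $K$ which minimizes $\big|[\gamma_K]_{ij}-G_{ij}\big|$.
\item[{\bf A4.}] Neighbours: for each $A\subset{\cal N}_i$ with $|A|\le D$, compute
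\[
\hat\Phi_i(A)=[\varphi_0]_{ii}-h-\sum_{j\in A}[u_{\hat J_{ij}}]_{ij}\ .
\]
Return as $\hat A_i$ a smallest set with $|\hat\Phi_i(A)|\le\delta$, or the empty set if there is none.
\end{enumerate}

\subsection{Influence of the sampling noise}

Let $B\ge N^3$. By Hoeffding's inequality, with probability tending to one, all the empirical $m_i$ and $G_{ij}$ are within $N^{-5/4}$ of their exact values. The errors on $G$ and $C$ are then at most $3N^{-1/4}$ in operator norm, and the empirical matrices are positive semi-definite. We apply the resolvent identity to $Q$ and to
\[
M=G-\eta N\,{\rm Id}+\eta^2N^2(G+\eta N\,{\rm Id})^{-1}\ .
\]
It shows that the errors on these two matrices are $O(N^{-1/4})$.

Consequently (\ref{bracketok}) holds for the computed brackets, with $3\zeta$ instead of $2\zeta$. Moreover, in terms of the exact matrix $Q$,
\begin{equation}
\{j\ne i:|Q_{ij}|\ge2\theta\}\ \subset\ {\cal N}_i\ \subset\ {\cal N}_i^+:=\{j\ne i:|Q_{ij}|\ge\theta/2\}\ \subset\ {\cal L}_i\ .
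\label{lists}
\end{equation}

\subsection{Choice of the parameters and proof of the Theorem}

Let $U$ be the pinned set at the level $t$ drawn in step {\bf A2}. Call a site $j$ \emph{good} if it is $D'$-regular and $\|Y_j-x_j\|\le\zeta^{1/4}$. By Property~\ref{p:filter} and Markov's inequality, the expected fraction of sites which are not good is at most $d/D'+4\sqrt\zeta+o(1)$.

The matrix $Q$ is symmetric, with rows of norm at most one. So each site belongs to at most $4/\theta^2$ of the sets ${\cal N}_i^+$, and
\begin{equation}
\Prob\big(\text{some site of }\{i\}\cup{\cal N}_i^+\text{ is not good}\big)\le\Big(1+\frac4{\theta^2}\Big)\Big(\frac d{D'}+4\sqrt\zeta\Big)+o(1)\ .
\label{good}
\end{equation}

Suppose that all the sites of $\{i\}\cup{\cal N}_i^+$ are good. The functions $\varphi_0,\gamma_K,u_K$ are Lipschitz in $(K,x,y)$, with constants depending only on $D'$. By (\ref{bracketok}), each bracket is within $O(\zeta^{1/4})$ of the corresponding average evaluated at $(x_i,x_j)$. The derivative $\partial_K\gamma$ is bounded below on the compact set involved. Comparing step {\bf A3} with (\ref{jstar}), and step {\bf A4} with (\ref{defect}), we obtain
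\begin{equation}
|\hat J_{ij}-J^*_{ij}|\le c\,\zeta^{1/4}\ ,\qquad|\hat\Phi_i(A)-\Phi_i(A)|\le c\,\zeta^{1/4}\ ,
\label{approx}
\end{equation}
for all $j\in{\cal N}_i$ and all $A\subset{\cal N}_i$ with $|A|\le D$. The constant $c$ depends only on $D'$.

We now choose the parameters, in the following order.
\begin{enumerate}
\item Choose $D$ so that ${\cal R}_D$ fails with probability at most $\epsilon/8+o(1)$.
\item Choose $\theta$ so that $\psi_D(\theta)\le\epsilon/8$.
\item Choose $D'\ge D$ so that $(1+4/\theta^2)\,d/D'\le\epsilon/8$.
\item Choose $\delta$ so that $\psi'(\delta)\le\epsilon/8$.
\item Choose $R_1$ so that $c_D/\sqrt{R_1}\le(\epsilon/8)\min(\delta,\epsilon)/2$. Since $R_t\ge R_1$, Property~\ref{p:bethe} shows that on ${\cal R}_D$, except with probability $\epsilon/8+o(1)$, we have $|\Phi_i(\partial i)|\le\delta/2$ and $|J^*_{ia}-J_{ia}|\le\epsilon/2$ for all $a\in\partial i$.
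\item Choose $\zeta$ so that $c\,\zeta^{1/4}\le\min(\delta,\epsilon)/2$ and $(1+4/\theta^2)\,4\sqrt\zeta\le\epsilon/8$.
\end{enumerate}
This order is legitimate because $\psi'$ does not depend on the pinned set. The exceptional events have total probability at most $3\epsilon/4+o(1)$.

Outside these events, $\partial i\subset{\cal N}_i$, by Property~\ref{p:list} and (\ref{lists}). By (\ref{approx}), $|\hat\Phi_i(\partial i)|\le\delta$, so the true neighbourhood passes the test of step {\bf A4}. By Property~\ref{p:test} and (\ref{approx}), every tested set which misses a neighbour has $|\hat\Phi_i(A)|>3\delta/2$, and fails. The smallest set which passes is therefore $\partial i$. Finally, $|\hat J_{ia}-J_{ia}|\le\epsilon$ for all $a\in\partial i$. This proves the guarantee.

\subsection{Computational time}

The matrices $Q$ and $M$ require $O(N^3)$ operations. Each list ${\cal N}_i$ has at most $\theta^{-2}$ elements, and each bracket costs $O(N)$ operations. Steps {\bf A3} and {\bf A4} thus cost $O(N^2)$ in total, which completes the proof of the Theorem.

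\section{Conclusion and perspectives}
\label{sec:concl}

We have shown that pair correlations suffice, computationally, to reconstruct the graph and the couplings of a diluted spin glass in a field, at any temperature. This gives a rigorous basis to the view of \cite{cm} that a glassy phase need not make the inverse problem hard. The procedure is not their cluster expansion, whose convergence in this phase remains unproved. Here the coupling on a bond is obtained with the help of distant spins, which act as probes of the states.

The result is asymptotic. The constants are very large, because of the recursion (\ref{ladder}), and some of them come from a compactness argument. The algorithm is thus not a practical substitute for existing methods, and we report no numerical tests. It does not compute the entropy, and it may fail on a small fraction of the spins.

Two extensions would be of interest. The first is to $\pm1$ spins in exactly zero field, the setting of the second random-graph test of \cite{cm}. In that case the defect (\ref{dimer}) vanishes, and constants are no longer macroscopic observables. The second is to regular random graphs, which lack the high-degree spins used in Property~\ref{p:hub}.

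\appendix

\section{Pinning and Bethe relations}
\label{app:pin}

\subsection{Proof of Property~\ref{p:pin}}

Let $S_r$ be the expected conditional entropy of a uniformly chosen spin, given $r$ independently chosen spins. The sequence $S_r$ is non-increasing, and lies in $[0,\log2]$. Consider the Kullback--Leibler divergence between the two laws in the statement. By the chain rule, its expectation at fixed $r$ is
\[
\sum_{l=0}^{k-1}(S_r-S_{r+l})\le k\,(S_r-S_{r+k})\ .
\]
The average of the right-hand side over $R$ consecutive values of $r$ is at most $k^2\log2/R$. The claim follows from the inequalities of Pinsker and Jensen.

\subsection{Proof of Property~\ref{p:bethe}}

Let $\nu$ be the Gibbs measure of the system with spin $i$ deleted. Given $\nu$ and the degree $k\le D$ of $i$, the neighbours of $i$ are uniformly chosen distinct sites, independent of $U$. Up to events of probability $o(1)$, the neighbours and the pinned sites may be taken as independent uniform sites different from $i$. Let $\omega$ be the distance of Property~\ref{p:pin} for the neighbours of $i$ under $\nu$. Then
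\[
\E\big[{\bf 1}_{{\cal R}_D}\av{\omega}_\nu\big]\le D/\sqrt R+o(1)\ .
\]

Below, $c$ denotes constants which depend only on $D$. The Gibbs measure is obtained from $\nu$ by multiplication by
\[
\exp\Big(hs_i+\sum_{a\in\partial i}J_{ia}(s_i+\lambda)(s_a+\lambda)\Big)\ ,
\]
followed by normalization. This factor depends only on $(s_i,s_{\partial i})$, and lies between $1/c$ and $c$. Two facts follow. First, $\av{\omega}\le c\av{\omega}_\nu$. Second, in each state the law of $(s_i,s_{\partial i})$ is within total variation distance $c\,\omega$ of the law of a star. This star is obtained by replacing $\nu(s_{\partial i}|s_U)$ with the product of its marginals.

The star satisfies (\ref{star}) exactly. On ${\cal R}_D$, its magnetizations and the true ones all lie in $[-x_D,x_D]$, where $\gamma$, $u$ and $\atanh$ are Lipschitz. Averaging over the states, we get
\[
\big|G_{ia}-\av{\gamma(J_{ia};x_i,x_a)}\big|\le c\av{\omega}\ ,\qquad
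\Big|\av{\atanh x_i}-h-\sum_{a\in\partial i}\av{u(J_{ia};x_i,x_a)}\Big|\le c\av{\omega}\ .
\]
Since $\partial_K\gamma$ is bounded below, the first inequality gives $|J^*_{ia}-J_{ia}|\le c\av{\omega}$. The second then gives $|\Phi_i(\partial i)|\le c\av{\omega}$. Taking expectations completes the proof.

\section{Accuracy of the linear estimates}
\label{app:filter}

We prove Property~\ref{p:filter}. For families $X=(X_i)$ and $X'=(X_i')$ of observables, write
\[
(X,X')=\E\,\frac1N\sum_i\av{X_iX_i'}\ ,\qquad |X|^2=(X,X)\ .
\]
Fix $t$. Let $P$ and $P'$ be the conditional expectations given the pinned spins at levels $R_t$ and $R_{t+1}$. Set $x=Ps$ and $x'=P's$.

\emph{The residual is almost orthogonal to the states of level $t$.} We have $s_i-Y_i=\eta({\cal T}+\eta)^{-1}s_i$. Hence, for any observable $X$,
\[
\frac1N\sum_i\av{(s_i-Y_i)X}^2=\av{X\,\eta^2{\cal T}({\cal T}+\eta)^{-2}X}\le\frac\eta4\,\|X\|^2\ .
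\]
The range of $P$ has dimension at most $4^{R_t}$. Summing over an orthonormal basis of it gives $|P(s-Y)|\le\zeta/2$. Since $|x|\le1$ and $(s,x)=|x|^2$,
\begin{equation}
(Y,x)\ge|x|^2-\zeta/2\ .
\label{b1}
\end{equation}

\emph{The estimate is almost constant in the states of level $t+1$.} A conditional covariance of two spins is at most $2\omega$ in absolute value. By (\ref{defY}) and Property~\ref{p:pin} with $k=2$,
\[
|Y-P'Y|^2\le\frac4{\eta_t^2\sqrt{R_{t+1}}}\le\zeta^2\ .
\]
The operator ${\cal T}({\cal T}+\eta)^{-1}$ has its spectrum in $[0,1]$. Therefore
\[
|Y|^2\le(s,Y)\le(x',Y)+\zeta\le\tfrac12|x'|^2+\tfrac12|Y|^2+\zeta\ ,
\]
that is,
\begin{equation}
|Y|^2\le|x'|^2+2\zeta\ .
\label{b2}
\end{equation}

Equations (\ref{b1}) and (\ref{b2}) give $|Y-x|^2\le|x'|^2-|x|^2+3\zeta$. The differences $|x'|^2-|x|^2$ telescope when summed over $t$, and their sum is at most one. The average over $t$ is therefore at most $1/T+3\zeta\le4\zeta$.

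\section{Representation of observables by local fields}
\label{app:hub}

We prove Property~\ref{p:hub}. We compare the system with one which has an extra spin, as in the cavity method \cite{mp,ass}.

Call the $N$-spin system \emph{bad} if some $f\in[-F,F]^N$ satisfies $\|H_k-h-Z_f\|>\alpha_0$ for all $k$. For each bad system, fix such a vector $f$. Add a site $0$, joined to each old site with probability $d/N$, with couplings drawn from the same law. The distribution of the enlarged system is invariant under permutations of its $N+1$ sites. We denote by $\|\cdot\|_+$ the norm defined by its Gibbs measure.

\subsection{Adding a spin}

Let $\alpha\in(0,1)$, to be chosen below. Take $n\ge8F^2/\alpha^2$, so large that $[-F/n,F/n]$ lies in the support of the couplings. Let ${\cal E}$ be the event that:
\begin{enumerate}
\item[(i)] site $0$ has exactly $n$ neighbours $b$;
\item[(ii)] $\big\|n^{-1}\sum_bf_b(s_b+\lambda)-Z_f\big\|\le\alpha$;
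\item[(iii)] $|J_{0b}-f_b/n|\le\alpha/n$ for each neighbour $b$.
\end{enumerate}
The probability of (i) tends to $e^{-d}d^n/n!$. Given (i), the neighbours are sampled uniformly without replacement, so the square of the norm in (ii) has mean at most $4F^2/n\le\alpha^2/2$. Thus (ii) holds with probability at least $1/2$. Each interval in (iii) has a probability bounded below, since its centre ranges over a compact subset of the support. For large $N$ and any bad system, ${\cal E}$ therefore has conditional probability at least some constant $p_0>0$.

On ${\cal E}$ we have $\|H_0-h-Z_f\|\le3\alpha$ and $|H_0-h|\le2F+2$. Summing over $s_0$ multiplies the weight of a configuration of the old spins by $2e^{\lambda(H_0-h)}\cosh H_0$. Hence, on functions of the old spins, the norms $\|\cdot\|$ and $\|\cdot\|_+$ differ at most by a factor $c$. This factor depends on $F$, but not on $\alpha$ or $n$.

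We now choose $\alpha$ so small that $(\alpha_0-3\alpha)/c>8\alpha c$. The local field of an old site is unchanged unless this site is a neighbour of $0$. For a bad system, on ${\cal E}$, we obtain
\begin{equation}
\|H_0-h-Z_f\|_+\le3\alpha c\ ,\qquad\|H_k-H_0\|_+>8\alpha c\quad\text{for all }k\notin\{0\}\cup\partial0\ .
\label{outlier}
\end{equation}

\subsection{Counting the outliers}

In the enlarged system, let
\[
{\cal M}=\Big\{\frac1N\sum_{j=0}^Ng_j(s_j+\lambda)\ :\ |g_j|\le F\Big\}\ .
\]
Call a site $v$ an \emph{outlier} if $H_v-h$ is within $3\alpha c$ of ${\cal M}$, and at most $n+1$ sites $k$ satisfy $\|H_k-H_v\|_+\le8\alpha c$. By (\ref{outlier}), site $0$ is an outlier whenever the old system is bad and ${\cal E}$ occurs.

Give the vectors $g$ the norm $(N^{-1}\sum_jg_j^2)^{1/2}$, which is at most $2F$ on the cube. The linear map which defines ${\cal M}$ has Hilbert--Schmidt norm at most $\sqrt8$. Its $q$-th singular value is thus at most $\sqrt{8/q}$. For every $q$, it follows that ${\cal M}$ lies within $2F\sqrt{8/q}$ of a $q$-dimensional ball of radius $2F\sqrt8$. So ${\cal M}$ can be covered by $n_0$ balls of radius $\alpha c$, where $n_0$ depends neither on $N$ nor on the graph or the couplings.

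Assign each outlier $v$ to a ball which is within $3\alpha c$ of $H_v-h$. Two outliers assigned to the same ball have local fields within $8\alpha c$ of each other. Each ball therefore receives at most $n+1$ outliers, and there are at most $n_0(n+1)$ in all. By permutation invariance,
\[
p_0\,\Prob(\text{bad})\le\Prob(0\text{ is an outlier})\le\frac{n_0(n+1)}{N+1}\ ,
\]
which is the claim.

\section{Dependence on the local couplings}
\label{app:ana}

Let ${\bf J}$ be the vector of the $p\le D^2$ local couplings, and let ${\cal K}=[-J_m,J_m]^p$. For $\kappa>0$, consider the convex open set
\[
\Omega_\kappa=\Big\{{\bf J}+{\bf z}\ :\ {\bf J}\in{\cal K},\ {\bf z}\in\mathbb C^p,\ \sum_e|z_e|<\kappa\Big\}\ .
\]

\subsection{Small values of analytic functions}

\begin{lemma}
Fix $p$, $\kappa$ and $c_1,c_2>0$. Consider the holomorphic functions $g$ on $\Omega_\kappa$ with $\sup|g|\le c_1$ and $\max_{\cal K}|g|\ge c_2$. Then $\Prob(|g({\bf J})|\le\delta)\to0$ as $\delta\to0$, uniformly over these functions.
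\end{lemma}

\begin{proof}
Otherwise there are functions $g_l$ and numbers $\delta_l\to0$ with $\Prob(|g_l|\le\delta_l)\ge p_1>0$. By Montel's theorem, a subsequence converges uniformly on ${\cal K}$ to a holomorphic function $g$, with $\max_{\cal K}|g|\ge c_2$. Then $\Prob(g({\bf J})=0)\ge p_1$. But the real zeros of a non-zero holomorphic function have Lebesgue measure zero, and ${\bf J}$ has a density.
\end{proof}

Passing from ${\bf J}\in{\cal K}$ to ${\bf J}+{\bf z}$ multiplies the Gibbs measure by
\begin{equation}
w=\frac{e^{V}}{\av{e^{V}}}\ ,\qquad V=\sum_{e=(kl)}z_e(s_k+\lambda)(s_l+\lambda)\ .
\label{tilt}
\end{equation}
We have $|V|\le4\kappa$. For small $\kappa$, therefore, $\sup|w-1|=O(\kappa)$, with an absolute constant.

\subsection{Proof of Property~\ref{p:list}}

Let $X,X'$ be complex linear combinations of the centred spins $s_k-m_k$. Under (\ref{tilt}), their covariance changes by
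\[
\av{XX'(w-1)}-\av{X(w-1)}\av{X'(w-1)}=O(\kappa)\,\|X\|\,\|X'\|\ .
\]
So, if $\delta C$ is the change of $C$, the matrix $({\rm Id}+C)^{-1/2}\,\delta C\,({\rm Id}+C)^{-1/2}$ has norm at most $1/2$ for small $\kappa$. It follows that $Q$ is holomorphic on $\Omega_\kappa$, with operator norm at most $2$.

By Cauchy's estimate, row $i$ of $Q$ is a Lipschitz function of ${\bf J}\in{\cal K}$ for the Euclidean norm, with a constant depending only on $D$. Choose a net in ${\cal K}$, of size bounded in terms of $D$ and $\theta$, such that every row is within $\theta/4$ of the row at a point of the net. Each $j\in{\cal L}_i$ satisfies $|Q_{ij}|\ge\theta/4$ at some point of the net. Each point accounts for at most $16/\theta^2$ such sites. This bounds $|{\cal L}_i|$.

For $a\in\partial i$, the function $Q_{ia}$ is bounded by $2$ on $\Omega_\kappa$, and equals a non-zero constant at the dimer point. The Lemma and a union bound over the neighbours give the second statement.

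\subsection{Proof of Property~\ref{p:test}}

We first extend $\Phi_i(A)$ to complex couplings. All the bounds below depend only on $D'$ and on the ensemble.

Fix ${\bf J}\in{\cal K}$ and $j\in A$. Under (\ref{tilt}), the weight of each state is multiplied by $1+O(\kappa)$. The numbers $x_i$ and $x_j$ in each state change by $O(\kappa)$, and so does $G_{ij}$. These bounds do not involve the number of states. The functions $\gamma$, $u$ and $\atanh$ extend holomorphically to a fixed complex neighbourhood of the compact set $[-D'J_m,D'J_m]\times[-x_{D'},x_{D'}]^2$. Hence
\[
W(K,{\bf z})=\av{\gamma(K;x_i,x_j)}_{{\bf J}+{\bf z}}-G_{ij}({\bf J}+{\bf z})
\]
is holomorphic and uniformly bounded in a neighbourhood of $(J^*_{ij},0)$ of fixed size. It vanishes at that point, where $\partial_KW$ is bounded below by a positive constant.

By Rouch\'e's theorem, $W(\cdot,{\bf z})$ has exactly one root in a fixed small disc around $J^*_{ij}$, provided $\sum_e|z_e|<\kappa'$. Here $\kappa'>0$ is uniform. The root is holomorphic in ${\bf z}$. For real ${\bf z}$ it is real, and is then the unique real solution of (\ref{jstar}). The extensions from different points ${\bf J}$ therefore agree where they overlap. We conclude that $J^*_{ij}$, and with it $\Phi_i(A)$, is holomorphic and uniformly bounded on $\Omega_{\kappa'}$.

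If $A$ misses a neighbour $a$, then $\Phi_i(A)$ takes the non-zero value (\ref{dimer}) at the corresponding dimer point. The Lemma applies to each such set $A$. The collection of these sets does not depend on the local couplings, and its size is at most $2^{|{\cal L}_i|}$, which is bounded by Property~\ref{p:list}. A union bound completes the proof.

\end{document}
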